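# A short proof of Verbitsky's theorem on coherent sheaves on generic K3 surfaces and tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbitsky proved that the category of coherent sheaves on a generic K3 surface or complex torus does not depend on the complex structure. We give a short proof that uses no sheaves on twistor spaces. On a surface, an integration by parts shows that the category is determined by the number of stable bundles of each rank and second Chern class. On a torus of dimension at least three, we describe the category explicitly. The proof also shows that the equivalence can be chosen to induce any prescribed bijection on points.

## 1. Introduction

Let $X$ be a K3 surface or a compact complex torus, of dimension $n\ge 2$. Call $X$ *generic* if
$$H^{p,p}(X)\cap H^{2p}(X,\mathbb Z)=0\qquad\text{for }0<p<n.$$
Two such manifolds have *the same type* if both are K3 surfaces or both are tori of the same dimension. Write $\mathbb C_x$ for the skyscraper sheaf at $x$.

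**Theorem.** *Let $X$ and $Y$ be generic and of the same type. Then there is a $\mathbb C$-linear equivalence $\operatorname{Coh}(X)\simeq\operatorname{Coh}(Y)$. Given any bijection of sets $\varphi:X\to Y$, the equivalence can be chosen to send $\mathbb C_x$ to $\mathbb C_{\varphi(x)}$ for all $x$.*

### Previous results

For K3 surfaces and even-dimensional tori, the existence of an equivalence is the main theorem of Verbitsky [V1]. He extends every coherent sheaf to a twistor space and restricts it to another fibre. This requires the twistor transform, the cohomology of hyperholomorphic bundles, stability on non-Kähler manifolds, and an analysis of local cohomology along twistor lines.

In [V2] he gave a simpler proof for tori of any dimension $n\geq3$, under a weaker genericity hypothesis, using a twistor space over $SO(2n)/U(n)$. That proof does not cover surfaces. These are the only proofs I know of, and the later accounts [MS, CS] refer to Verbitsky for the result.

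### What is new

The contribution is the proof, together with the statement about $\varphi$. We compute the category on each manifold separately.

* **Surfaces (§2).** The derived category is generated by the stable bundles and the shifted points $\mathbb C_x[-1]$. The dg category of these objects is formal and depends only on their numerical invariants. Since points are among the generators, singular sheaves need no separate treatment. Hyperkähler metrics are used only to compare the cardinalities of sets of stable bundles.
* **Tori of dimension $n\ge3$ (§3).** We identify $\operatorname{Coh}(X)$ with a category whose definition involves only $n$ and two sets of cardinality $2^{\aleph_0}$. The complex structure is never deformed.

No result of [V1] or [V2], and no formality theorem, is assumed. Beyond textbook Hodge theory and sheaf theory, we use Schuster's resolution theorem, twisted complexes, the classical theory of periods and Ricci-flat metrics of K3 surfaces, and the Donaldson–Uhlenbeck–Yau and Bando–Siu theorems. Each is stated where it is used. The last two are also inputs to [V1].

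### Credit for ideas

Up to shift, our generators are the minimal objects of a tilted heart studied in [H1, HMS]. Formality of collections of this kind in 2-Calabi–Yau categories is a known phenomenon, going back to a conjecture of Kaledin and Lehn; see [BZ, BMM, Da], and the work of Ren discussed in [Da]. The Dolbeault trace and a truncation like that in Lemma 3 appear in [BMM]. We choose the truncation by Hodge theory, which removes the need for higher products.

The chain of planes in Lemma 5 adapts Beauville's twistor-path argument (see [H2, Ch. 7]). Lemma 6 combines the description of homogeneous bundles by Matsushima and Morimoto [Ma, Mo] with an induction of Voisin [Vo], also used in [V1, V2]. Gluing in singularities by means of natural local trivializations is an idea from [V1]. Verbitsky also suggested in [V1, §1.4] that an algebraic proof might exist for reflexive sheaves.

### Consequences of genericity

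A generic $X$ is Kähler, so every irreducible analytic subset has nonzero fundamental class. Hence all proper analytic subsets of $X$ are finite. In particular, torsion sheaves have finite length. Every coherent sheaf $F$ is locally free outside a finite set, and $F\to F^{**}$ has kernel and cokernel of finite length.

Also $c_1(F)=0$ for every $F$. So, for any Kähler class, a nonzero torsion-free sheaf $F$ is slope-stable if and only if it has no subsheaf $F'$ with $0<\operatorname{rk}F'<\operatorname{rk}F$.

## 2. Surfaces

In this section $X$ is a generic K3 surface or two-dimensional torus, and $\sigma$ is a nowhere vanishing holomorphic 2-form. Let $D(X)$ be the full subcategory of the derived category of $\mathcal O_X$-modules consisting of complexes with bounded coherent cohomology.

### 2.1. Generators

Let $\mathcal S_X$ consist of one stable vector bundle from each isomorphism class, together with the objects $\mathbb C_x[-1]$ for $x\in X$.

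**Lemma 1.** *The set $\mathcal S_X$ generates $D(X)$ as a triangulated category. For $S,T\in\mathcal S_X$, the space $\operatorname{Ext}^k(S,T)$ vanishes for $k\notin\{0,1,2\}$ and has dimension $\delta_{ST}$ for $k=0,2$. The dimension of $\operatorname{Ext}^1(S,T)$ is*

* *$2\delta_{ST}+rc'+r'c-rr'\chi(\mathcal O_X)$ for bundles of ranks $r,r'$ and second Chern numbers $c,c'$;*
* *$r$ for a bundle of rank $r$ and a shifted point, in either order;*
* *$2\delta_{ST}$ for two shifted points.*

*Proof.* It suffices to generate every coherent sheaf $F$, and we use induction on the rank. Torsion sheaves are iterated extensions of skyscrapers. We may therefore replace $F$ by $F^{**}$, which is locally free because $X$ is a surface. This bundle is either stable or an extension of two sheaves of smaller rank.

A nonzero map between stable bundles is injective and has image of full rank. Its determinant vanishes nowhere, since $X$ has no curves, so the map is an isomorphism. Schur's lemma now gives $\operatorname{Ext}^0$ for two bundles. Serre duality gives $\operatorname{Ext}^2$, and Riemann–Roch gives $\operatorname{Ext}^1$.

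The other cases are local and follow from the Koszul resolution. For a bundle $E$ of rank $r$, the graded spaces $\operatorname{Ext}^*(E,\mathbb C_x)$ and $\operatorname{Ext}^*(\mathbb C_x,E)$ are $r$-dimensional and lie in degrees $0$ and $2$ respectively. The shift moves both to degree $1$. Finally, $\operatorname{Ext}^*(\mathbb C_x,\mathbb C_y)$ is $\bigwedge^*T_xX$ if $x=y$ and zero otherwise. ∎

### 2.2. Formality

Every coherent sheaf on a smooth compact complex surface has a finite resolution by vector bundles [Sch]. So we can represent each $S\in\mathcal S_X$ by a bounded complex $V_S$ of holomorphic vector bundles. Let $A$ be the dg category with object set $\mathcal S_X$ whose morphisms are the smooth forms
$$A^k(S,T)=\bigoplus_{q+m=k}\Omega^{0,q}\bigl(X,\mathcal Hom^m(V_S,V_T)\bigr).$$
The differential $d$ is the sum of $\bar\partial$ and the differential of the $\mathcal Hom$ complex, with the usual signs. By Dolbeault's theorem, the cohomology of $A$ is the graded category $H=H_X$ with
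$$H^k(S,T)=\operatorname{Ext}^k(S,T).$$
We regard $H$ as a dg category with zero differential.

For $c\in A^2(S,S)$ put
$$\tau(c)=\int_X\sigma\wedge\operatorname{str}(c),$$
where $\operatorname{str}$ is the supertrace. Stokes' theorem and the symmetry of the supertrace give
$$\tau\circ d=0,\qquad \tau(ab)=(-1)^{|a||b|}\tau(ba).\tag{1}$$

Choose any Hermitian metrics on the terms of each $V_S$. Choose any Hermitian metric on $X$, and rescale it by a function so that $|\bar\sigma|=1$ everywhere. Define $L^2$ products $(\,,)$ using the volume form $\sigma\wedge\bar\sigma$, and let $d^\dagger$ be the adjoint of $d$.

Since $d-\bar\partial$ has order zero, each $A(S,T)$ is an elliptic complex and has a Hodge decomposition. Write $a_h$ for the harmonic part of $a$.

**Lemma 2.**

1. *The pairing $\tau(ab)$ between $H^{2-k}(T,S)$ and $H^k(S,T)$ is perfect.*
2. *If $a\in A^1(T,S)$ and $b\in A^1(S,T)$ satisfy $d^\dagger a=0$ and $d^\dagger b=0$, then $\tau(ab)=\tau(a_hb_h)$.*

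*Proof.* Locally choose an orthonormal frame $\theta_1,\theta_2$ of $(0,1)$-forms with $\theta_1\wedge\theta_2=\bar\sigma$. Choose orthonormal frames of the bundles, with matrix units $e_{ij}$. The elements $u=\theta_I\otimes e_{ij}$ of degree $k$, where $I\subset\{1,2\}$, form an orthonormal frame for $A^k(S,T)$. Put
$$\star u=\pm\,\theta_{I^c}\otimes e_{ji},$$
with the sign chosen so that $\operatorname{str}(\star u\cdot u)=\bar\sigma$. Extend $\star$ conjugate-linearly.

For $a\in A^{2-k}(T,S)$ and $b\in A^k(S,T)$ we then have $\operatorname{str}(ab)=\langle a,\star b\rangle\,\bar\sigma$ pointwise. So $\star:A^k(S,T)\to A^{2-k}(T,S)$ is independent of the frames, and
$$\tau(ab)=(a,\star b),\qquad \star\star=(-1)^k.$$
By (1) and the Leibniz rule, $(da,\star b)=\pm(a,\star db)$ when $|a|+|b|=1$. Hence
$$d^\dagger\star=\pm\star d,\qquad \star\, d^\dagger=\pm\, d\,\star .$$

Thus $\star$ preserves harmonic elements. Since $\tau(\star b\cdot b)=\|\star b\|^2$, the pairing is nondegenerate in its second argument. By (1) it is also nondegenerate in the first. This proves part 1.

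If $d^\dagger a=0$, then for every $c\in A^2(S,T)$,
$$\tau(a\cdot d^\dagger c)=\pm(a,d\star c)=\pm(d^\dagger a,\star c)=0.$$
In part 2, both $a-a_h$ and $b-b_h$ lie in the image of $d^\dagger$. The last formula and (1) therefore give $\tau(ab)=\tau(ab_h)=\tau(a_hb_h)$. ∎

By part 1, $\tau:H^2(S,S)\to\mathbb C$ is an isomorphism. Let $\omega_S$ be the class with $\tau(\omega_S)=1$.

**Lemma 3.** *There are quasi-isomorphisms of dg categories $A\hookleftarrow B\to H$ that are the identity on objects.*

*Proof.* Define $B\subset A$ by
$$B^k(S,T)=\begin{cases}0&k<0,\\ \mathbb C\cdot\mathrm{id}_S\ \text{ if }S=T,\text{ and }0\text{ otherwise}&k=0,\\ A^1(S,T)\cap\ker d^\dagger&k=1,\\ A^k(S,T)&k\ge2.\end{cases}$$
This is closed under $d$ and under composition. The inclusion induces an isomorphism on cohomology in degrees $\le0$ by Lemma 1. It does so in degrees $\geq 1$ because $A^1=B^1\oplus dA^0$.

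Define a linear map $p:B\to H$ by
$$p(\mathrm{id}_S)=\mathrm{id}_S,\qquad p(b)=[b_h]\ \text{ for } b\in B^1,\qquad p(c)=\tau(c)\,\omega_S\ \text{ for } c\in B^2(S,S).$$
In all remaining cases the target is zero by Lemma 1. We have $p\circ d=0$ by (1), and $p$ sends each cocycle to its class. So $p$ is a quasi-isomorphism on each morphism complex.

It remains to check that $p(ab)=p(a)p(b)$. This is clear if a factor has degree $0$ or if the target is zero. The only other case is $a\in B^1(T,S)$ and $b\in B^1(S,T)$. There Lemma 2 gives
$$p(ab)=\tau(ab)\,\omega_S=\tau(a_hb_h)\,\omega_S=[a_h][b_h].\qquad∎$$

### 2.3. The equivalence

Let $N_X(r,c)$ be the cardinality of the set of isomorphism classes of stable bundles on $X$ with rank $r$ and second Chern number $c$.

We recall the construction of Bondal and Kapranov [BK]. For a dg category $C$, the homotopy category $\operatorname{Tr}(C)$ of finite one-sided twisted complexes is triangulated and is generated by the objects of $C$. In it, $\operatorname{Hom}(S,T[k])=H^kC(S,T)$. The construction is functorial in $C$. A dg functor from $C$ to complexes of sheaves extends, by taking total complexes, to an exact functor from $\operatorname{Tr}(C)$ to the derived category.

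By the five lemma, an exact functor out of $\operatorname{Tr}(C)$ that is bijective on the groups $\operatorname{Hom}(S,T[k])$, for $S,T\in C$, is fully faithful. Its essential image is then the triangulated subcategory generated by the images of the objects of $C$.

**Proposition 4.** *The Theorem holds for surfaces $X,Y$ with $N_X=N_Y$.*

*Proof.* **Step 1: $D(X)\simeq\operatorname{Tr}(H_X)$.** Send $S$ to the Dolbeault resolution of $V_S$, with the morphisms of $A$ acting by multiplication. This is a dg functor from $A$ to complexes of $\mathcal O_X$-modules. It induces the Dolbeault isomorphisms $H^kA(S,T)\cong\operatorname{Ext}^k(S,T)$. Lemmas 1 and 3 therefore give exact equivalences
$$D(X)\simeq\operatorname{Tr}(A)\simeq\operatorname{Tr}(B)\simeq\operatorname{Tr}(H_X),$$
which fix each object of $\mathcal S_X$ up to isomorphism.

**Step 2: $H_X\cong H_Y$.** Since $N_X=N_Y$, there is a bijection $\mathcal S_X\to\mathcal S_Y$ that is given by $\varphi$ on points and preserves rank and $c_2$ on bundles. By Lemma 1 it preserves the dimensions of all the spaces $H^k(S,T)$.

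Apart from products with scalars, the only nonzero products in $H_X$ are
$$ab=\tau(ab)\,\omega_S,\qquad a\in H^1(T,S),\quad b\in H^1(S,T).$$
These pairings are perfect by Lemma 2 and skew-symmetric by (1). Totally order $\mathcal S_X$. For $S<T$, choose a basis of $H^1(S,T)$ and the dual basis of $H^1(T,S)$. In each $H^1(S,S)$, choose a symplectic basis.

In these bases, together with the elements $\mathrm{id}_S$ and $\omega_S$, the multiplication table depends only on the dimensions. Doing the same on $Y$, with the corresponding order, gives $H_X\cong H_Y$. We obtain a $\mathbb C$-linear exact equivalence $\Phi:D(X)\to D(Y)$ with $\Phi(\mathbb C_x)\cong\mathbb C_{\varphi(x)}$.

**Step 3: $\Phi$ preserves sheaves.** Let $K\in D(X)$ have top nonzero cohomology sheaf $\mathcal H^m$. Then $\operatorname{Hom}(K,\mathbb C_x[-i])=0$ for $i>m$. For $i=m$ this group is $\operatorname{Hom}(\mathcal H^m,\mathbb C_x)$, which is nonzero for some $x$ by Nakayama's lemma. Hence
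$$D^{\le0}(X)=\{K:\operatorname{Hom}(K,\mathbb C_x[-i])=0\text{ for all }x\in X\text{ and }i>0\}.$$
So $\Phi$ identifies $D^{\le0}(X)$ with $D^{\le0}(Y)$. It also identifies the subcategories $D^{\ge0}$, which are the right orthogonals of $D^{\le0}[1]$. It therefore restricts to an equivalence between the intersections $D^{\le0}\cap D^{\ge0}$, which are $\operatorname{Coh}(X)$ and $\operatorname{Coh}(Y)$. ∎

### 2.4. Counting stable bundles

Let $\Lambda$ be the lattice $H^2(X,\mathbb Z)$, of signature $(3,19)$ or $(3,3)$. Let $\mathcal P$ be the connected manifold of oriented positive definite planes in $\Lambda_{\mathbb R}$. The period of a marked surface is the plane $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle\in\mathcal P$. For tori we use the markings $\Lambda\cong\bigwedge^2\mathbb Z^4$ induced by oriented bases of $H^1$.

We need three classical facts.

**(a)** Every $P\in\mathcal P$ is the period of a marked surface $X_P$ of the given type, and $P$ determines the surface up to isomorphism.

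For K3 surfaces this is surjectivity of the period map and the Torelli theorem [H2, Ch. 7]. For tori it is linear algebra: a constant complex 2-form with $\sigma^2=0$ and $\sigma\bar\sigma>0$ equals $dz_1\wedge dz_2$ for a unique complex structure on $\mathbb R^4$.

Call $P$ *generic* if $X_P$ is generic, that is, if $P^\perp\cap\Lambda=0$.

**(b)** Let $P$ be generic and let $\Sigma\supset P$ be a positive definite 3-space. Then $X_P$ has a hyperkähler metric whose induced complex structures have as periods all the oriented planes in $\Sigma$.

Indeed, since $X_P$ has no curves, every real $(1,1)$-class of positive square is Kähler up to sign ([H2, Ch. 8]; for tori this is again linear algebra). Take Yau's Ricci-flat metric in a Kähler class spanning $\Sigma\cap P^\perp$; see [H2, Ch. 7]. For tori, take the flat metric in that class.

**(c)** (Donaldson, Uhlenbeck–Yau; [DK, Ch. 6], [UY].) On a compact Kähler surface, $\nabla\mapsto\nabla^{0,1}$ is a bijection from isomorphism classes of Hermitian bundles with an irreducible anti-self-dual unitary connection to isomorphism classes of stable bundles of degree zero.

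**Lemma 5.** *If $X$ and $Y$ are generic surfaces of the same type, then $N_X=N_Y$.*

*Proof.* For generic $P$, write $N(P)=N_{X_P}$. Anti-self-duality depends only on the metric and the orientation, and rank and $c_2$ are topological. So (a)–(c) imply:
$$N(P)=N(P')\quad\text{if $P,P'$ are generic and lie in a common positive 3-space.}\tag{2}$$

The vectors $w\in\Lambda_{\mathbb R}$ with $w^\perp\cap\Lambda=0$ form the complement of countably many hyperplanes, so they are dense. Any positive plane containing such a vector is generic. In particular, generic planes are dense in $\mathcal P$.

Let $P_0=\langle a_0,b_0\rangle$ be any point of $\mathcal P$. Choose such a vector $w$ for which $\langle a_0,b_0,w\rangle$ is a positive 3-space. For $(a,b)$ close to $(a_0,b_0)$, both $\langle a,b,w\rangle$ and $\langle a,b_0,w\rangle$ are positive 3-spaces. If $\langle a,b\rangle$ is generic, two applications of (2) give
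$$N(\langle a,b\rangle)=N(\langle a,w\rangle)=N(\langle b_0,w\rangle).$$
Thus every point of $\mathcal P$ has a neighbourhood on whose generic points $N$ is constant. By density, $N$ extends to a locally constant function on $\mathcal P$. Since $\mathcal P$ is connected, $N$ is constant. ∎

Proposition 4 and Lemma 5 prove the Theorem for K3 surfaces and two-dimensional tori.

## 3. Tori of dimension at least three

Let $X=\mathbb C^n/\Gamma$ be generic, with $n\ge3$. Every coherent sheaf on $X$ now has $c_1=c_2=0$, because these are Hodge classes.

We use the theorem of Bando and Siu [BS], in the form stated in [Vo, Appendix]: *a stable reflexive sheaf on a compact Kähler manifold with $c_1=0$ and $c_2\cdot[\omega]^{n-2}=0$ is a flat unitary vector bundle.*

### 3.1. Reflexive sheaves

Let $G=\operatorname{Hom}(\Gamma,U(1))$, and let $L_\chi$ be the flat line bundle with monodromy $\chi\in G$. Let $\mathcal N$ be the category of finite-dimensional graded vector spaces $W=\bigoplus_{\chi\in G}W_\chi$ equipped with $n$ commuting nilpotent operators $N_1,\dots,N_n$ that preserve the grading. Morphisms preserve the grading and commute with the operators.

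Define an exact functor from $\mathcal N$ to holomorphic vector bundles by
$$E(W)=\Bigl(\ \bigoplus_\chi W_\chi\otimes L_\chi,\quad \bar\partial+\sum_jN_j\,d\bar z_j\Bigr).$$

For each $x\in X$, translate the coordinates $z$ so that they are centred at $x$. This identifies $\mathcal O_{X,x}$ with $R=\mathbb C\{z_1,\dots,z_n\}$. Fix also a nonzero flat germ $e_\chi$ of each $L_\chi$ at $x$. As $w$ runs through bases of the spaces $W_\chi$, the sections
$$\exp\Bigl(-\sum_j\bar z_jN_j\Bigr)w\otimes e_\chi$$
form a holomorphic frame near $x$. This gives isomorphisms of $R$-modules
$$E(W)_x\cong W\otimes_{\mathbb C}R,\qquad\text{natural in }W.\tag{3}$$

**Lemma 6.** *The functor $E$ is an equivalence from $\mathcal N$ to the full subcategory of reflexive sheaves in $\operatorname{Coh}(X)$.*

*Proof.* Let $W_1$ be the component of the trivial character. The constant forms give a subcomplex
$$W_1\otimes\textstyle\bigwedge^*\langle d\bar z_1,\dots,d\bar z_n\rangle\ \subset\ \Omega^{0,*}(X,E(W)).$$
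This inclusion is a quasi-isomorphism. For $\dim W=1$, that holds because harmonic $L_\chi$-valued forms on a flat torus are parallel. The general case follows from the five lemma, since both sides are exact in $W$ and every $W$ is an iterated extension of one-dimensional objects.

Apply this to
$$\mathcal Hom(E(W),E(W'))=E(\operatorname{Hom}_{\mathbb C}(W,W')),$$
where the operators on the right are $f\mapsto N'_jf-fN_j$. In degree $0$, it says that $E$ is fully faithful.

In degree $1$, it says that every extension of $E(W)$ by $E(W')$ is represented by a closed constant form $\sum_j C_j\,d\bar z_j$, with grading-preserving maps $C_j:W\to W'$. Closedness means that the nilpotent operators
$$\begin{pmatrix}N'_j&C_j\\0&N_j\end{pmatrix}$$
on $W'\oplus W$ commute. The extension is the image under $E$ of this object of $\mathcal N$. So the essential image of $E$ is closed under extensions.

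We now show by induction on the rank that every reflexive sheaf $F$ lies in the essential image. If $F$ is stable, it is flat unitary by Bando–Siu. Since $\Gamma$ is abelian, $F$ is then a sum of bundles $L_\chi$.

Otherwise, a saturated subsheaf of intermediate rank gives an exact sequence
$$0\to F'\to F\to Q\to0,$$
with $F'$ reflexive and $Q$ torsion-free. By induction, $F'$ and $Q^{**}$ lie in the essential image. In particular $F'$ is locally free. Since $Q^{**}/Q$ has finite length and $n\ge3$, the Koszul resolution gives $\operatorname{Ext}^2(Q^{**}/Q,F')=0$.

Hence $F$ is the pullback of an extension $\widetilde F$ of $Q^{**}$ by $F'$, and $\widetilde F$ lies in the essential image. The map $F\to\widetilde F$ is an isomorphism outside a finite set. Both sheaves are reflexive, so it is an isomorphism. ∎

### 3.2. All coherent sheaves

Define a category $\mathcal C(n,G,X)$ as follows. An object consists of $W\in\mathcal N$ and, for each $x\in X$, a map of finitely generated $R$-modules
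$$\rho_x:M_x\to W\otimes R.$$
We require that every $\rho_x$ has kernel and cokernel of finite length, and that all but finitely many $\rho_x$ are isomorphisms. A morphism consists of $f:W\to W'$ in $\mathcal N$ and $R$-linear maps $f_x:M_x\to M'_x$ satisfying $\rho'_xf_x=(f\otimes1)\rho_x$.

**Proposition 7.** $\operatorname{Coh}(X)\simeq\mathcal C(n,G,X)$.

*Proof.* By Lemma 6 and (3), we may replace $W$ in the definition by a reflexive sheaf $\mathcal E$, and the target of $\rho_x$ by the stalk $\mathcal E_x$. Consider the functor
$$F\longmapsto\bigl(F^{**},\ (F_x\to F^{**}_x)_{x\in X}\bigr).$$
It is faithful, because a map of sheaves is determined by its stalks.

To see that it is full, let $(f,(f_x))$ be a morphism between the images of $F$ and $F'$. Let $Z$ be a finite set outside which both sheaves are locally free. On $X\setminus Z$, the map $f$ is a map $F\to F'$ with stalks $f_x$. For $x\in Z$, coherence extends $f_x$ to a map $F\to F'$ on a neighbourhood $U_x$. After shrinking, the $U_x$ are disjoint and each extension agrees with $f$ on $U_x\setminus\{x\}$. These maps glue to $g:F\to F'$ with stalks $f_x$. We have $g^{**}=f$, because this holds outside $Z$.

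Finally, take an object $(\mathcal E,(\rho_x))$. At each of the finitely many points where $\rho_x$ is not invertible, extend it to a map of coherent sheaves $\mathcal M\to\mathcal E|_{U_x}$. Its kernel and cokernel have stalks of finite length at $x$. So, after shrinking, the $U_x$ are disjoint and the map is invertible on $U_x\setminus\{x\}$. Glue each $\mathcal M$ to $\mathcal E$ along this punctured neighbourhood.

The result is a coherent sheaf $F$ with a map $F\to\mathcal E$ whose stalks are the $\rho_x$. This map is invertible outside a finite set, so it induces $F^{**}\cong\mathcal E$. Thus the functor is essentially surjective. ∎

The definition of $\mathcal C(n,G,X)$ uses $G$ and $X$ only as index sets, and both have cardinality $2^{\aleph_0}$. If $Y$ is another generic torus of dimension $n$, then $\varphi$ and any bijection between the two character groups identify the corresponding categories.

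The sheaf $\mathbb C_x$ corresponds to the object with $W=0$, $M_x=\mathbb C$, and all other modules zero. It is therefore sent to $\mathbb C_{\varphi(x)}$. This completes the proof of the Theorem. ∎

## References

[BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Math. USSR-Sb. 70 (1991), 93–107.

[BMM] R. Bandiera, M. Manetti, F. Meazzini, *Formality conjecture for minimal surfaces of Kodaira dimension 0*, arXiv:1907.10690.

[BS] S. Bando, Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39–50.

[BZ] N. Budur, Z. Zhang, *Formality conjecture for K3 surfaces*, arXiv:1803.03974.

[CS] A. Canonaco, P. Stellari, *Fourier–Mukai functors: a survey*, arXiv:1109.3083.

[Da] B. Davison, *Purity and 2-Calabi–Yau categories*, arXiv:2106.07692.

[DK] S. Donaldson, P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

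[H1] D. Huybrechts, *Derived and abelian equivalence of K3 surfaces*, arXiv:math/0604150.

[H2] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[HMS] D. Huybrechts, E. Macrì, P. Stellari, *Stability conditions for generic K3 categories*, arXiv:math/0608430.

[Ma] Y. Matsushima, *Fibrés holomorphes sur un tore complexe*, Nagoya Math. J. 14 (1959).

[Mo] A. Morimoto, *Sur la classification des espaces fibrés vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes*, Nagoya Math. J. 15 (1959).

[MS] E. Macrì, P. Stellari, *Automorphisms and autoequivalences of generic analytic K3 surfaces*, arXiv:math/0702848.

[Sch] H.-W. Schuster, *Locally free resolutions of coherent sheaves on surfaces*, J. Reine Angew. Math. 337 (1982), 159–165.

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986), S257–S293.

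[V1] M. Verbitsky, *Coherent sheaves on general K3 surfaces and tori*, arXiv:math/0205210.

[V2] M. Verbitsky, *Coherent sheaves on generic compact tori*, arXiv:math/0310329.

[Vo] C. Voisin, *A counterexample to the Hodge conjecture for Kähler varieties*, arXiv:math/0112247.
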